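\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[textwidth=470pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\big\lVert#1\big\rVert}
\newcommand{\supm}{^{(m)}}
\newcommand{\supM}{^{(M)}}
\newcommand{\dk}{\frac{dk}{(2\pi)^d}}

\title{A finite-difference proof of the massive upper bound\\ for two-point functions}
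\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Liu, which bounds the solution of a convolution equation $F_z*G_z=\delta$ on $\Z^d$, $d>2$, by a multiple of $\abs x^{-(d-2)}e^{-cm(z)\abs x}$, uniformly near a critical point. The hypotheses are unchanged, and any $c<d^{-1/2}$ is allowed. The proof estimates a single finite difference, of order $d-1$, of the tilted Fourier transform of $G_z$. It needs no comparison with the random walk, no heat kernel estimate, and no weak derivatives.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Above its upper critical dimension, a statistical mechanical model on $\Z^d$ is expected to have a two-point function $G_z$ that obeys
\begin{equation}\label{eq:intro}
G_z(x)\le \frac{c_0}{\max\{1,\abs x\}^{d-2}}\,e^{-c_1m(z)\abs x}
\end{equation}
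uniformly as $z$ increases to the critical point $z_c$. Here $m(z)$ is the mass, or inverse correlation length. The bound is a main input in the study of these models on a torus. Slade proved it for weakly self-avoiding walk in dimensions $d>4$ \cite{Slad23}, and Hutchcroft, Michta and Slade proved it for high-dimensional percolation \cite{HMS23}. Liu \cite[Theorem~1.2]{Liu23} then derived \eqref{eq:intro} from general hypotheses on a convolution equation, and verified these for strictly self-avoiding walk in dimensions $d>4$. Our purpose is to give a simpler proof of Liu's general theorem.

The argument of \cite{Liu23}, which builds on \cite{Slad22,Slad23,LS24}, subtracts from $G_z$ a multiple of a random walk Green function, with parameters tuned so that two moments cancel. The Green function is bounded through heat kernel estimates, its mass is compared with $m(z)$, and the remainder is controlled by $d-2$ weak derivatives in Fourier space. We estimate $G_z$ directly, and all of these steps disappear. The only quoted result beyond standard calculus, Cauchy's theorem and H\"older's inequality is the Hausdorff--Young inequality.

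Two recent papers treat related questions under other hypotheses. Liu and Slade \cite{LS26} extend Hara's Gaussian Lemma \cite{Hara08} to obtain the precise crossover between critical and Ornstein--Zernike decay. This is much finer than \eqref{eq:intro}, but they assume that the solution is non-negative and, for $d\ge4$, impose a moment condition of order $d-1$ rather than $d-2$. Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} work from inequalities in place of a convolution equation, and obtain a version of \eqref{eq:intro} with an arbitrarily small loss in the power $d-2$. Neither result contains the theorem of \cite{Liu23}.

\medskip\noindent
{\bf Notation:}
The Euclidean norm is $\abs x$, and $\langle x\rangle=\max\{1,\abs x\}$. The first unit vector is $e_1$, and $a\wedge b=\min\{a,b\}$. For $k$ in the torus $\T^d=(\R/2\pi\Z)^d$, we let $\abs k$ be the norm of its representative in $(-\pi,\pi]^d$; this obeys the triangle inequality. The norm $\norm\cdot_q$ is that of $L^q(\T^d,dk/(2\pi)^d)$. The relation $A\lesssim B$ means that $A\le CB$ for a constant $C$.

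\subsection{Main result}

For $\varphi:\Z^d\to\C$ and $m\ge0$, the Fourier transform and the exponential tilt are
\begin{equation}
\hat\varphi(k)=\sum_{y\in\Z^d}\varphi(y)e^{ik\cdot y},
\qquad
\varphi\supm(y)=\varphi(y)e^{my_1},
\end{equation}
and $\hat\varphi\supm$ stands for the transform of $\varphi\supm$. Given a kernel $F_z$, we study the solution of $F_z*G_z=\delta$, with $\delta$ the Kronecker delta, that is defined by
\begin{equation}\label{eq:G}
G_z(x)=\int_{\T^d}\frac{e^{-ik\cdot x}}{\hat F_z(k)}\dk .
\end{equation}
The hypotheses are those of \cite[Assumption~1.1]{Liu23}, except that we omit the requirement $\hat F_z(0)\to0$ as $z\to z_c$, for which we have no use.

\begin{assumption}\label{ass:F}
For each $z$ in an interval $[z_0,z_c)$ we are given a number $m(z)>0$ and a function $F_z:\Z^d\to\R$ that is invariant under permutations and sign changes of the coordinates. There are positive constants $\eps,K_1,K_2$ such that, for all $z$ and all $m\in[0,m(z))$:
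\begin{enumerate}[label=(\roman*)]
\item $\sum_{y\in\Z^d}\abs y^{2+\eps}\abs{F_z\supm(y)}\le K_1$;
\item $\hat F_z\supm(0)\ge0$;
\item $\hat F_z(k)-\hat F_z(0)\ge K_2\abs k^2$ for all $k\in\T^d$;
\item $m(z)\to0$ as $z\to z_c$.
\end{enumerate}
When $d>4$, there are also constants $p\in[1,d/4)$ and $K_3$ such that, for the same $z$ and $m$:
\begin{enumerate}[label=(\roman*),start=5]
\item $\bignorm{\abs y^{d-2}F_z\supm(y)}_{\ell^{p\wedge2}}\le K_3$.
\end{enumerate}
\end{assumption}

By (ii) and (iii) we have $\hat F_z(k)\ge K_2\abs k^2$, so \eqref{eq:G} converges absolutely for $d>2$.

\begin{theorem}\label{thm:main}
Let $d>2$ and $\sigma\in(0,1)$. Under Assumption~\ref{ass:F}, there exist $c_0>0$ and $z_1\in[z_0,z_c)$ such that
\begin{equation}\label{eq:main}
\abs{G_z(x)}\le\frac{c_0}{\langle x\rangle^{d-2}}\,e^{-\sigma m(z)\norm x_\infty}
\qquad(z\in[z_1,z_c),\ x\in\Z^d).
\end{equation}
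\end{theorem}

Since $\norm x_\infty\ge d^{-1/2}\abs x$, this gives \eqref{eq:intro} with $c_1=\sigma d^{-1/2}\in(0,1)$, which is the conclusion of \cite[Theorem~1.2]{Liu23}. There $\sigma$ is an unspecified small number, limited by the comparison with the random walk. The results of \cite{Liu23} on self-avoiding walk and its torus plateau depend only on the statement of that theorem, and we do not repeat their derivation.

The idea of the proof can be seen on the model function $\abs k^{-2}$. To obtain decay $\abs x^{-(d-2)}$ by integration by parts, one would take $d-2$ derivatives. These have size $\abs k^{-d}$ and just fail to be integrable, which is the reason for the subtraction in \cite{Slad22,Slad23,LS24,Liu23}. Consider instead a \emph{difference} of order $d-1$, with step $h$ of order $1/\abs x$. It has size $h^{d-1}\abs k^{-d-1}$ outside a ball of radius of order $h$, and inside the ball no cancellation is needed. Both regions contribute $h^{d-2}$ to the $L^1$ norm, with no logarithm. Moreover, the additional difference requires no additional moment of $F_z$, because a difference multiplies $F_z(y)$ by the bounded factor $e^{ihy_1}-1$.

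Bounding a Fourier coefficient by the $L^1$ norm of a higher-order difference is a classical device; see \cite{Zygm} and \cite[(1.1)]{GT12}. Kim and Lemm \cite[Appendix~A]{KL19} bound a lattice Green function without subtracting a leading term, by a dyadic decomposition of a considerably smoother symbol. First differences of weak derivatives appear in \cite{LS24}, where they improve the error term. We also keep three ingredients of \cite{Liu23}: the exponential tilt, the massive infrared bound (both used earlier in \cite{Slad23}), and an interpolation between the moment conditions (i) and (v). All three are worked out in full below. Unlike the subtraction method, our argument does not identify the leading term of $G_z$.

\subsection{Organisation}

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to a difference estimate and an infrared bound. These are proved in Sections~\ref{sec:diff} and~\ref{sec:infrared}, respectively.

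\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}\label{sec:prelim}

We fix $\sigma\in(0,1)$ and drop the subscript $z$ from $F_z$ and $G_z$. Implicit constants depend only on $d,\sigma,\eps,p,K_1,K_2,K_3$. Replacing $\eps$ by $\eps\wedge1$ and $p$ by $p\wedge2$, we may suppose that $\eps\le1$ and $p\le2$. By symmetry and Assumption~\ref{ass:F}(i), for $0\le m<m(z)$ we have
\begin{equation}\label{eq:moment}
\sum_y\abs y^a\abs{F(y)}\cosh(my_1)=\sum_y\abs y^a\abs{F\supm(y)}\le K_1
\qquad(2\le a\le2+\eps).
\end{equation}

The first input is the massive infrared bound of \cite[Lemma~2.6]{Liu23}.

\begin{lemma}\label{lem:infrared}
There is a $z_1\in[z_0,z_c)$ such that, for $z\in[z_1,z_c)$ and $0\le m\le\sigma m(z)$,
\begin{equation}\label{eq:infrared}
\abs{\hat F\supm(k)}\gtrsim(\abs k+m(z))^2\qquad(k\in\T^d).
\end{equation}
\end{lemma}

For $h>0$ and a function $g$ on $\T^d$, we set
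\begin{equation}
u=he_1,\qquad \Delta g(k)=g(k+u)-g(k).
\end{equation}
The second input is our main estimate.

\begin{proposition}\label{prop:diff}
Let $z\in[z_1,z_c)$, $m=\sigma m(z)$, and $f=\hat F\supm$. Then
\begin{equation}\label{eq:diff}
\bignorm{\Delta^{d-1}(1/f)}_1\lesssim h^{d-2}\qquad(0<h\le\pi).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:infrared} and Proposition~\ref{prop:diff}]
Let $z,m,f$ be as in the proposition. As a function of $k_1$, the series $\hat F(k)$ is $2\pi$-periodic and holomorphic in the strip $\abs{\Im k_1}<m(z)$. For real $k$ we have $\hat F(k-ite_1)=\hat F^{(t)}(k)$, which by Lemma~\ref{lem:infrared} is nonzero for $0\le t\le m$. Cauchy's theorem therefore allows us to replace $k_1$ by $k_1-im$ in \eqref{eq:G}, with the result
\begin{equation}\label{eq:tilt}
G(x)e^{mx_1}=\int_{\T^d}\frac{e^{-ik\cdot x}}{f(k)}\dk .
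\end{equation}
In particular, $\abs{G(0)}\lesssim\norm{\abs k^{-2}}_1\lesssim1$. For $x\ne0$, the symmetry of $G$ lets us assume that $x_1=\norm x_\infty\ge1$, and we choose $h=\pi/x_1$. Translating $1/f$ by $u$ multiplies the integral in \eqref{eq:tilt} by $e^{ihx_1}=-1$, so applying $\Delta$ multiplies it by $-2$. Hence
\begin{equation}
2^{d-1}\abs{G(x)}e^{m\norm x_\infty}
\le\bignorm{\Delta^{d-1}(1/f)}_1
\lesssim h^{d-2}\lesssim\abs x^{-(d-2)},
\end{equation}
which is \eqref{eq:main}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diff}}\label{sec:diff}

Throughout this section $z,m,f,h$ are as in the proposition, and
\begin{equation}
N=d-1,\qquad Q_j(k)=\frac{\abs{\Delta^jf(k)}}{\abs{f(k)}}\qquad(1\le j\le N).
\end{equation}
The following pointwise quotient rule uses only the fact that $f$ has no zeros.

\begin{lemma}\label{lem:quotient}
For every $k\in\T^d$,
\begin{equation}\label{eq:quotient}
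\abs{\Delta^N(1/f)(k)}\lesssim\frac1{\abs{f(k+Nu)}}\,
\max_{1\le j\le N}\ \max_{0\le n\le N-j}Q_j(k+nu)^{N/j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=1/f$, and write the maximum in \eqref{eq:quotient} as $T^N$ with $T\ge0$. Iterating the identity $\Delta(fg)(k)=f(k)\Delta g(k)+\Delta f(k)g(k+u)$, which holds for any two functions, gives the Leibniz rule
\begin{equation}
\Delta^l(fg)(k')=\sum_{j=0}^l\binom lj\Delta^jf(k')\,\Delta^{l-j}g(k'+ju).
\end{equation}
For $1\le l\le N$ the left-hand side is zero, because $fg=1$. We take $k'=k+(N-l)u$ and solve for the term $j=0$. In terms of $b_l=\abs{\Delta^lg(k+(N-l)u)}$, this yields
\begin{equation}
b_l\le\sum_{j=1}^l\binom ljQ_j(k')\,b_{l-j}\le\sum_{j=1}^l\binom ljT^jb_{l-j}.
\end{equation}
By induction $b_l\lesssim T^lb_0$, and the case $l=N$ is \eqref{eq:quotient}.
\end{proof}

\begin{lemma}\label{lem:I}
For $1\le j\le N$,
\begin{equation}
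I_j:=\int_{k\in\T^d:\,\abs k\ge h}\abs k^{-2}Q_j(k)^{N/j}\,dk\lesssim h^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:diff} assuming Lemma~\ref{lem:I}]
On the set $\abs k<2Nh$, we expand $\Delta^N(1/f)(k)$ as a linear combination of the values $1/f(k+nu)$ with $0\le n\le N$. By \eqref{eq:infrared}, the contribution of this set to \eqref{eq:diff} is at most a multiple of
\begin{equation}
\int_{\abs k<3Nh}\abs k^{-2}\,dk\lesssim h^{d-2}.
\end{equation}
If $\abs k\ge2Nh$ and $0\le n\le N$, then $h\le\frac12\abs k\le\abs{k+nu}\le\frac32\abs k$, so \eqref{eq:infrared} gives $\abs{f(k+Nu)}\gtrsim\abs{k+nu}^2$. We insert this in \eqref{eq:quotient}, bound the maximum by a sum, and take $k+nu$ as the integration variable in each term. The contribution of the set $\abs k\ge2Nh$ is then at most a multiple of $\sum_{j=1}^NI_j\lesssim h^{d-2}$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:I}}

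We use the Hausdorff--Young inequality \cite[Theorem~4.28]{Foll15}: if $1\le t\le2$ and $t^{-1}+q^{-1}=1$, then $\norm{\hat\varphi}_q\le\norm\varphi_{\ell^t}$. The function $\Delta^jf$ is the Fourier transform of $(e^{ihy_1}-1)^jF\supm(y)$, and $\abs{e^{ihy_1}-1}\le2\wedge h\abs y$. For such $t$ and $q$, it follows that
\begin{equation}\label{eq:HY}
\norm{\Delta^jf}_q\lesssim h^s\bignorm{\abs y^sF\supm(y)}_{\ell^t}
\qquad\text{for every real }s\in(0,j].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:I}]
\emph{The cases $j=1,2$.}
We claim that $Q_j(k)\lesssim(h/\abs k)^j$ for $\abs k\ge h$. This suffices, since it implies
\begin{equation}
I_j\lesssim h^{d-1}\int_{\abs k\ge h}\abs k^{-d-1}\,dk\lesssim h^{d-2}.
\end{equation}
For $j=2$, the claim follows from \eqref{eq:infrared} and the bound $\norm{\Delta^2f}_\infty\lesssim h^2$, which is \eqref{eq:HY} with $s=2$ and $t=1$. For $j=1$, we use $\sum_yy_1F(y)=0$, the inequality $\abs{e^w-1}\le2\abs w\cosh(\Re w)$, and \eqref{eq:moment}, to see that
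\begin{equation}
\abs{\partial_1f(k)}=\Big\lvert\sum_yy_1F(y)\big(e^{ik\cdot y+my_1}-1\big)\Big\rvert\le2K_1(\abs k+m).
\end{equation}
Thus $\abs{\Delta f(k)}\lesssim h(\abs k+m)$ for $\abs k\ge h$, and the claim again follows from \eqref{eq:infrared}. For $d=3$ there are no other cases.

\medskip\noindent
\emph{The case $j=3$, $d=4$.}
Here $N/j=1$. By \eqref{eq:HY} with $s=2+\eps$ and $t=1$, we have $\abs{\Delta^3f(k)}\lesssim h^{2+\eps}\le h^2\abs k^\eps$ for $\abs k\ge h$. Therefore $I_3\lesssim h^2\int_{\T^4}\abs k^{\eps-4}\,dk\lesssim h^2$.

\medskip\noindent
\emph{The cases $3\le j\le N$, $d>4$.}
Let $r=N/j$ and $s=(d-2)/r$. Then $s\le j\wedge(d-2)$, and $s\ge3(d-2)/(d-1)>2$ since $d>4$. We can therefore write $s=2(1-\theta)+(d-2)\theta$ with $\theta=(s-2)/(d-4)\in(0,1]$. Define $t\in[1,2]$ by $1/t=1-\theta+\theta/p$. Because $p<d/4$, its conjugate exponent $q$ satisfies
\begin{equation}\label{eq:q}
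\frac1q=\theta\Big(1-\frac1p\Big)<\theta\,\frac{d-4}d=\frac{s-2}d .
\end{equation}
By \eqref{eq:HY}, H\"older's inequality on $\Z^d$, and Assumption~\ref{ass:F}(i) and (v),
\begin{equation}
\norm{\Delta^jf}_q\lesssim h^s\,\bignorm{\abs y^2F\supm(y)}_{\ell^1}^{1-\theta}\,\bignorm{\abs y^{d-2}F\supm(y)}_{\ell^p}^{\theta}\lesssim h^s .
\end{equation}
Finally, let $1/b=1-r/q$. From \eqref{eq:q} and $rs=d-2$ we get $1/b>(2+2r)/d$, so $\abs k^{-2-2r}$ belongs to $L^b(\T^d)$. By \eqref{eq:infrared} and H\"older's inequality on $\T^d$,
\begin{equation}
I_j\lesssim\int_{\T^d}\abs k^{-2-2r}\abs{\Delta^jf(k)}^r\,dk
\lesssim\bignorm{\abs k^{-2-2r}}_b\,\norm{\Delta^jf}_q^r
\lesssim h^{rs}=h^{d-2}.\qedhere
\end{equation}
\end{proof}

\subsection{Massive infrared bound}\label{sec:infrared}

It remains to prove Lemma~\ref{lem:infrared}. The argument is a condensed form of the one in \cite{Liu23}.

\begin{proof}[Proof of Lemma~\ref{lem:infrared}]
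Let $m\le M<m(z)$. Since $F$ is even, $\Re\hat F\supm(k)=\sum_yF(y)\cos(k\cdot y)\cosh(my_1)$, and hence
\begin{equation}\label{eq:four}
\begin{aligned}
\Re\hat F\supm(k)={}&\hat F\supM(0)+\big[\hat F(k)-\hat F(0)\big]
+\sum_yF(y)\big(\cosh(my_1)-\cosh(My_1)\big)\\
&+\sum_yF(y)\big(\cos(k\cdot y)-1\big)\big(\cosh(my_1)-1\big).
\end{aligned}
\end{equation}
By Assumption~\ref{ass:F}(ii) and (iii), the first two terms add up to at least $K_2\abs k^2$. For the others, we write $\cosh t=1+\frac12t^2+R(t)$. The remainder $R(t)$ increases with $\abs t$, and by considering $\abs t\le1$ and $\abs t>1$ separately we see that
\begin{equation}
0\le R(t)\le\abs t^{2+\eps}\cosh t,\qquad 0\le\cosh t-1\le\abs t^\eps\cosh t .
\end{equation}
Letting $k\to0$ along the first axis in Assumption~\ref{ass:F}(iii) shows that $-\frac12\sum_yy_1^2F(y)\ge K_2$. With \eqref{eq:moment}, it follows that the third term of \eqref{eq:four} is at least $K_2(M^2-m^2)-K_1M^{2+\eps}$, and that the fourth is at least $-K_1M^\eps\abs k^2$. Altogether,
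\begin{equation}
\Re\hat F\supm(k)\ge(K_2-K_1M^\eps)(\abs k^2+M^2)-K_2m^2 .
\end{equation}
We let $M\uparrow m(z)$ and use $m\le\sigma m(z)$, to obtain
\begin{equation}
\Re\hat F\supm(k)\ge\big[(1-\sigma^2)K_2-K_1m(z)^\eps\big]\big(\abs k^2+m(z)^2\big).
\end{equation}
By Assumption~\ref{ass:F}(iv), we can choose $z_1$ so that the square bracket is at least $\frac12(1-\sigma^2)K_2$ for all $z\in[z_1,z_c)$. This proves \eqref{eq:infrared}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
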